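\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\supp{supp}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Long Feynman cycles in condensed Bose gases on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the permutation cycles in Feynman's representation of a gas of spinless interacting bosons on a bounded-degree graph. Bose--Einstein condensation has been expected since the 1950s to force these cycles to be long. We prove this implication, at every temperature and with no smallness assumption on the interaction, for sequences of graphs whose cycle spaces are far from being spanned by short cycles. Examples are random regular graphs, regular graphs of large girth, hyperbolic lattices and finite quotients of groups with positive first $L^2$-Betti number. For the Bose--Hubbard model on random regular graphs we prove that condensation forces macroscopic cycles. Euclidean lattices are not covered, and the problem remains open for them. The main tools are a variance bound for the flux of the particles and a local surgery that closes the open path representing the one-particle density matrix.
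\end{abstract}
\maketitle

\section{Introduction}

We study the relation between Bose--Einstein condensation and the lengths of the permutation cycles that Feynman \cite{F53} associated with a Bose gas. The question is whether condensation of an \emph{interacting} gas implies that a positive density of particles lies in long cycles. Its history is reviewed in Section~\ref{sec:background}. We first set up the model and state the answer that we obtain.

Let $G=(V,E)$ be a finite connected graph with $n$ vertices and degrees at most $\Delta$. Let $K\in\{1,2,\dots\}\cup\{\infty\}$ be the capacity of a site, so that $K=1$ describes hard-core bosons. A \emph{configuration} is a vector $\eta\in\mathbb Z^V$ with $0\le\eta_x\le K$. On the Hilbert space with orthonormal basis $(|\eta\rangle)$ let $a_x|\eta\rangle=\sqrt{\eta_x}\,|\eta-\delta_x\rangle$. The Hamiltonian is
\begin{equation}\label{eq:H}
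H:=-\sum_{xy\in E}(a_x^*a_y+a_y^*a_x)+U,\qquad U(\eta):=\sum_x w_x\eta_x+\sum_{x,y}v_{xy}\eta_x\eta_y,
\end{equation}
where $w,v$ are real, $v$ is symmetric and, for some $u\ge1$,
\begin{equation}\label{eq:u}
|w_x|\le u,\qquad \sum_y|v_{xy}|\le u,\qquad x\in V.
\end{equation}
For $\beta>0$ set $Z:=\Tr e^{-\beta H}$ and $\av{A}:=Z^{-1}\Tr(Ae^{-\beta H})$. The trace runs either over a fixed number $N$ of particles (canonical ensemble) or over all $N$ (grand-canonical ensemble, with the chemical potential included in $w$). The grand-canonical ensemble with $K=\infty$ is considered only when $v_{xy}\ge0$ and $v_{xx}\ge1/u$ for all $x,y$. We call this case the \emph{Bose--Hubbard gas}. We assume throughout that, for some $\kappa,M>0$,
\begin{equation}\label{eq:occ}
\frac1n\sum_x\av{e^{\kappa\eta_x}}\le M .
\end{equation}
This is automatic when $K<\infty$. For the Bose--Hubbard gas it is proved in Lemma~\ref{lem:BH}.

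Following Penrose and Onsager \cite{PO56}, the gas is \emph{condensed} if the matrix $\gamma(x,y):=\av{a_x^*a_y}$ has an eigenvalue of order $n$, that is,
\begin{equation}\label{eq:BEC}
\lambda_{\max}(\gamma)\ge\rho_0n\qquad\text{for some fixed }\rho_0>0.
\end{equation}

Feynman's representation is a probability measure $\P$ on permutations $\pi$ of $\{1,\dots,N\}$ together with nearest-neighbour paths $\omega_1,\dots,\omega_N\colon[0,\beta]\to V$ satisfying $\omega_i(\beta)=\omega_{\pi(i)}(0)$. Write $\eta(t):=\sum_i\delta_{\omega_i(t)}$. With respect to counting measure on the discrete data and Lebesgue measure on the jump times, $\P$ has density
\begin{equation}\label{eq:FK}
\frac{1}{Z\,N!}\exp\Big(-\int_0^\beta U(\eta(t))\,dt\Big)\,\one\{\eta_x(t)\le K\text{ for all }x,t\}.
\end{equation}
Let $L_i$ be the number of particles in the cycle of $\pi$ that contains $i$. The quantity of interest is the density of particles in long cycles,
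\[
\nu(\ell):=\frac1n\,\E\,\#\{i: L_i\ge\ell\}.
\]

We next describe the graphs. Orient the edges arbitrarily and regard $\R^E$, with its Euclidean structure, as the space of flows. A walk $p$ defines a flow $[p]$, which counts its signed crossings of each edge. The closed walks span the space $\cZ$ of divergence-free flows. Let $\cZ_R$ be the span of the closed walks of length at most $R$, and let $\Pi_R$ be the orthogonal projection onto $\cZ\cap\cZ_R^\perp$. The \emph{flux} of the gas is $J:=\sum_i[\omega_i]\in\cZ$.

Call an edge $e$, viewed as a unit vector, an \emph{$(R,b)$-handle} if $\|\Pi_Re\|^2\ge b$. A sequence of graphs with $n\to\infty$ has \emph{many handles} if there are constants $s\in\mathbb N$, $b>0$ and radii $R=R(n)\to\infty$ such that all but $o(n)$ vertices lie within distance $s$ of an endpoint of an $(R,b)$-handle. A sequence is \emph{locally tree-like} if, for each $r$, the ball of radius $r$ around all but $o(n)$ vertices is a tree. It is \emph{sparse} if for each $\delta>0$ there is $\epsilon>0$ such that, for large $n$, every set $S$ of at most $\epsilon n$ vertices spans at most $(1+\delta)|S|$ edges.

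In the theorems the numbers $\Delta,\beta,u,\kappa,M,\rho_0$ are fixed along the sequence. Everything else may depend on $n$.

\begin{thm}[Graphs with many handles]\label{thm:main}
Consider a sequence of graphs with many handles, with radii $R=R(n)$. Assume that the gas satisfies \eqref{eq:u} and \eqref{eq:occ} and is condensed in the sense of \eqref{eq:BEC}. Then there is $c>0$ such that, for large $n$:
\begin{enumerate}[label=(\roman*)]
\item (Flux) $\E\|\Pi_RJ\|^2\ge cn$.
\item (Infinite cycles) $\nu(cR)\ge c$. In particular,
\[
\lim_{\ell\to\infty}\liminf_{n\to\infty}\nu(\ell)>0 .
\]
\end{enumerate}
\end{thm}

\begin{thm}[Sparse regular graphs]\label{thm:macro}
Let $d\ge3$ and consider a sparse, locally tree-like sequence of $d$-regular graphs. Assume that $K=\infty$ and that the gas satisfies \eqref{eq:u}, \eqref{eq:occ} and \eqref{eq:BEC}. Then there is $c>0$ such that $\nu(cn)\ge c$ for large $n$.
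\end{thm}

The following proposition lists sequences to which Theorem~\ref{thm:main} applies.

\begin{prop}[Examples]\label{prop:examples}
Each of the following sequences has many handles.
\begin{enumerate}[label=(\roman*)]
\item Locally tree-like $d$-regular graphs with $d\ge3$.
\item Vertex-transitive tilings of closed orientable surfaces by $f$-gons, $d$ at each vertex, where $\frac1f+\frac1d<\frac12$ and the length of the shortest non-contractible cycle tends to infinity.
\item Cayley graphs of $\Gamma/\Gamma_j$ with respect to a fixed generating set. Here $\Gamma$ is finitely presented with positive first $L^2$-Betti number, and the $\Gamma_j$ are nested normal subgroups of finite index with trivial intersection.
\item Discrete tori of fixed dimension at least $3$ with extra edges, provided that the degrees stay bounded and every vertex is within bounded distance of an extra edge lying on no cycle of length at most $R(n)\to\infty$.
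\end{enumerate}
\end{prop}

Condensation does occur on such graphs, and this gives unconditional statements.

\begin{cor}[Random regular graphs]\label{cor:rrg}
Let $d\ge3$ and let $G$ be a uniformly random $d$-regular graph on $n$ vertices. The following hold with probability tending to one.
\begin{enumerate}[label=(\roman*)]
\item (Hard core) Let $K=1$, $U=0$ and $N=\lfloor\varrho n\rfloor$. If $\varrho>0$ is small and $\beta\ge\beta_0(\varrho,d)$, then $\nu(\ell_n)\ge c$ for some $c>0$ and some $\ell_n\to\infty$.
\item (Bose--Hubbard) Let $U=\sum_x(v\eta_x^2+(d-1)\eta_x)$. For every $\beta>0$ and $0<v\le v_0(\beta,d)$ there is $c>0$ with $\nu(cn)\ge c$.
\end{enumerate}
\end{cor}

\subsection{Extensions and remarks}
We comment on the scope of the theorems.
\begin{itemize}[wide=0pt,leftmargin=*]
\item Euclidean lattices: We do not settle the question on $\mathbb Z^3$ or $\R^3$. On a large discrete torus, $\Pi_R$ projects onto the constant flows whenever $R\ge4$ is smaller than the side length. Hence $\|\Pi_Re\|^2=1/n$, and Lemma~\ref{lem:escape} fails. Proposition~\ref{prop:examples}(iv) shows that long edges of any fixed positive density restore the argument.
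\item The interaction: Apart from \eqref{eq:occ}, it is used only through \eqref{eq:u}. It may be strong or disordered, and for $K<\infty$ it may have either sign. The theorems apply throughout the condensed phase, although $c$ deteriorates as $\rho_0\to0$.
\item Superfluidity: If the hopping is twisted by phases $t\theta_e$, the partition function becomes $Z\,\E e^{it\theta\cdot J}$. Thus $\E(\theta\cdot J)^2$ is the stiffness in the direction $\theta$, as in the winding number formula of \cite{PC87}. Theorem~\ref{thm:main}(i) gives an extensive lower bound on the trace of the stiffness over the twists that short loops cannot detect.
\item The converse: We make no claim that long cycles imply condensation.
\end{itemize}

\subsection{Background, previous results and related models}\label{sec:background}
\subsubsection{Condensation and cycles}
Feynman \cite{F53} attributed the transition in liquid helium to the appearance of very long cycles, and Penrose and Onsager \cite{PO56} gave heuristic reasons for this to agree with \eqref{eq:BEC}. For the ideal gas the agreement was proved by S\"ut\H{o} \cite{S93,S02}. Ueltschi \cite{U06} formulated the problem for interacting gases in terms of the density of particles in infinite cycles, and argued that the converse implication may fail in a solid.

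The relation has been established in models of mean-field type that can be solved explicitly \cite{DMP05,BP08}. A Fourier-analytic approach on the continuum torus is proposed in the preprint \cite{S21}, which we do not use. Condensation of the dilute hard-sphere gas was recently announced in \cite{OAI26}. The relation between condensation and cycles is still not taken as established in current work on interacting gases, see for example \cite{NNSS26}. To our knowledge, Theorem~\ref{thm:main} is the first derivation of infinite cycles from condensation for general interactions on graphs of bounded degree.

\subsubsection{Sparse and hyperbolic graphs}
The Bose--Hubbard model on the Bethe lattice was analysed by the cavity method in \cite{STZ09}. Lemm and Siebert \cite{LS22} used a spectral gap to prove condensation on hyperbolic manifolds, and Section~\ref{sec:condensation} follows the same principle.

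Long cycles are known to occur at large times in the interchange process, on random regular graphs \cite{Pou22} and on $\mathbb Z^d$ for $d\ge3$ \cite{K26b}. See also \cite{K26a} for related loop models. The idea of using sparsity of small sets to obtain macroscopic cycles, which appears in Section~\ref{sec:macro}, comes from \cite{Pou22,K26a}.

\subsubsection{Origin of the tools}
The variance bound in Lemma~\ref{lem:hops} is the positivity of the Duhamel two-point function that underlies the Bogoliubov inequality, see \cite{DLS78}. Closing an open path by a local modification is the basic move of worm algorithms. It was used by Quitmann and Taggi \cite{QT23} to find macroscopic loops in reflection positive loop soups. The space $\cZ\cap\cZ_R^\perp$ is a finite analogue of the space of gradients of harmonic Dirichlet functions, whose role in percolation and spanning forests is developed in \cite{LP16,G05}.

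\section{Preliminaries}

{\bf Constants:} The letters $C,c$ denote positive constants, which may change from line to line. They depend only on $\Delta,\beta,u,\kappa,M,\rho_0,s,b$ and, in Section~\ref{sec:macro}, on the dependence of $\epsilon$ on $\delta$ in the definition of sparsity. Further dependence is shown by subscripts, and numbered constants keep their values within a section. We set $\rho:=\kappa^{-1}\log M$. By \eqref{eq:occ} and Jensen's inequality, $\sum_x\av{\eta_x}\le\rho n$.

{\bf Notation:} The inner product of flows is $\theta\cdot\psi$, and $\Pi:=\Pi_R$. A jump of a particle is called a \emph{hop}. We let $N_e(I)$ be the number of hops across $e$ during the time interval $I$, and $J(I)$ the flux of the hops in $I$. We write $N_e:=N_e([0,\beta])$. The paths of the particles in a cycle $\mathcal C$ of $\pi$ join to a closed walk, whose flow is denoted by $J_{\mathcal C}$. Thus $J=\sum_{\mathcal C}J_{\mathcal C}$.

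{\bf Operators:} For an edge $e$ oriented from $y$ to $x$ let
\[
h_e:=a_x^*a_y,\qquad B_e:=h_e+h_e^*,\qquad m_e:=\eta_x+\eta_y.
\]
The operators $B_e$ and $m_e$ commute. Expanding $(a_x\pm a_y)^*(a_x\pm a_y)\ge0$ gives
\begin{equation}\label{eq:B}
-m_e\le B_e\le m_e,\qquad\text{and hence}\qquad \sum_e\av{B_e}\le\Delta\rho n.
\end{equation}

{\bf Traces:} Each sector with fixed $N$ is finite dimensional. For the Bose--Hubbard gas on a fixed graph, the contribution of this sector to $Z$ decays like a Gaussian in $N$. All sums over sectors below therefore converge absolutely.

\section{Path measures with and without sources}

In this section we express both $\P$ and $\gamma$ through one weight on unlabelled paths, and we compare the resulting measures on half a period.

A \emph{history} is a piecewise constant path of configurations that changes by finitely many hops. A hop from $y$ to $x$ out of the configuration $\eta$ has \emph{amplitude} $\sqrt{\eta_y(\eta_x+1)}\ge1$. Let $\mathsf w$ be the measure on histories whose density, with respect to Lebesgue measure on the hop times, is $\exp(-\int U(\eta(t))dt)$ times the product of the amplitudes. By the Dyson expansion, the histories of duration $t$ from $\eta$ to $\zeta$ have total weight $e^{-tH}(\eta,\zeta)$. This kernel is symmetric and non-negative.

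Call a history on $[0,\beta]$ \emph{closed} if $\eta(0)=\eta(\beta)$. For a closed history the product of the amplitudes telescopes to the product of the occupations $\eta_y$ of the departure sites. The number of labelled configurations $(\pi,\omega)$ giving this history is $N!$ times the same product. Hence, under $\P$, the history has law $Z^{-1}\mathsf w$ restricted to closed histories.

For an integer $k$ let $b_x:=a_x\one\{\eta_x\le k\}$ and $g(x,y):=\av{b_x^*b_y}$.

\begin{lemma}\label{lem:trunc}
There are $k\in\mathbb N$ and $q>0$, depending only on $\kappa,M,\rho_0$, such that \eqref{eq:BEC} implies $\sum_{x,y}g(x,y)\ge qn^2$. The matrix $g$ is positive semidefinite and its entries lie in $[0,k]$.
\end{lemma}

\begin{proof}
Let $\Psi:=e^{-\beta H/2}$, $A_x:=Z^{-1/2}a_x\Psi$ and $A_x':=Z^{-1/2}b_x\Psi$. These matrices have non-negative entries. For the Hilbert--Schmidt inner product their Gram matrices are $\gamma$ and $g$, and $\|A_x'\|^2\le k$. This proves the last sentence of the lemma.

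Let $\phi\ge0$ be a unit eigenvector of $\gamma$ for $\lambda_{\max}$, so that $\|\sum\phi_xA_x\|\ge\sqrt{\rho_0n}$. The set $S:=\{x:\phi_x>k/\sqrt n\}$ has at most $n/k^2$ elements. By the Cauchy--Schwarz inequality and \eqref{eq:occ},
\[
\Big\|\sum_x\phi_x(A_x-A_x')\Big\|^2\le\sum_x\av{\eta_x\one\{\eta_x>k\}}\le\frac{Cn}k,\qquad
\Big\|\sum_{x\in S}\phi_xA_x'\Big\|^2\le k|S|\le\frac nk .
\]
For large $k$ it follows that
\[
\tfrac12\sqrt{\rho_0n}\le\Big\|\sum_{x\notin S}\phi_xA_x'\Big\|\le\frac k{\sqrt n}\Big\|\sum_xA_x'\Big\|.
\]
Take $q:=\rho_0/(4k^2)$.
\end{proof}

We fix these $k$ and $q$. For $x,y\in V$ let $\mu_{x,y}$ be the measure on histories on $[0,\beta]$ with $\eta(0)=\eta(\beta)+\delta_x-\delta_y$ that is given by
\[
d\mu_{x,y}:=Z^{-1}\,\langle\eta(0)|b_x^*b_y|\eta(\beta)\rangle\,d\mathsf w .
\]
The matrix element is at most $k$, and the total mass of $\mu_{x,y}$ is $g(x,y)$.

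\begin{lemma}\label{lem:half}
If an event $F$ depends only on the history in $[0,\beta/2]$, or only on the history in $[\beta/2,\beta]$, then $\mu_{x,y}(F)\le k\,\P(F)^{1/2}$.
\end{lemma}

\begin{proof}
We treat the first half, the second being symmetric. Let $\Psi_F(\eta,\zeta)$ be the weight of the histories on $[0,\beta/2]$ from $\eta$ to $\zeta$ that belong to $F$. Then $0\le\Psi_F\le\Psi$. By the symmetry of $\Psi$, summation over all entries gives $\sum\Psi_F\Psi=Z\,\P(F)$ and $\sum\Psi^2=Z$. Therefore
\begin{align*}
Z\mu_{x,y}(F)&\le k\sum_{\xi,\zeta}\Psi_F(\xi+\delta_x,\zeta)\,\Psi(\zeta,\xi+\delta_y)\\
&\le k\Big(\sum\Psi_F^2\Big)^{1/2}\Big(\sum\Psi^2\Big)^{1/2}\le kZ\,\P(F)^{1/2}.\qedhere
\end{align*}
\end{proof}

\section{Basic properties of the hops and the flux}

The estimates of this section hold on every graph and do not require condensation.

Divide $[0,\beta]$ into $m$ equal intervals. A hop is \emph{crowded} if it shares a vertex with another hop in the same interval. Let $D_m$ be the number of crowded hops.

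\begin{lemma}\label{lem:hops}
For every interval $I\subseteq[0,\beta]$, flow $\theta$ and integer $m\ge1$:
\begin{enumerate}[label=(\roman*)]
\item $\E N_e(I)=|I|\av{B_e}$ and $\E\sum_eN_e^3\le Cn$.
\item $\E(\theta\cdot J(I))^2\le|I|\sum_e\theta_e^2\av{B_e}$.
\item $\E D_m\le Cn/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Dyson expansion, singling out a hop at time $t$ amounts to inserting the corresponding hopping operator at that time. This gives the first identity. Similarly, with $\lambda:=\kappa/(2\beta)$ and $e=xy$, the Golden--Thompson inequality and \eqref{eq:B} give
\[
\E(1+\lambda)^{N_e}=Z^{-1}\Tr e^{-\beta(H-\lambda B_e)}\le\av{e^{\beta\lambda B_e}}\le\av{e^{\kappa m_e/2}}\le\tfrac12\av{e^{\kappa\eta_x}+e^{\kappa\eta_y}} .
\]
Summing over $e$ and using \eqref{eq:occ} proves (i).

For an operator $A$ and $0\le t\le\beta$ write
\[
\Lambda_t(A):=Z^{-1}\Tr\big(Ae^{-tH}Ae^{-(\beta-t)H}\big).
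\]
Expand $(\theta\cdot J(I))^2$ as a sum over pairs of hops. The diagonal terms have expectation $|I|\sum_e\theta_e^2\av{B_e}$. The remaining terms have expectation
\[
2\iint_{t_1<t_2\in I}\Lambda_{t_2-t_1}(A)\,dt_1dt_2,\qquad A:=\sum_e\theta_e(h_e-h_e^*).
\]
Since $A^*=-A$, we have $Z\Lambda_t(A)=-\|e^{-tH/2}Ae^{-(\beta-t)H/2}\|_{\mathrm{HS}}^2\le0$. This proves (ii).

If $A$ is self-adjoint then $\Lambda_t(A)\le\av{A^2}$, by the weighted arithmetic-geometric mean inequality in an eigenbasis of $H$. Let $Y_{z,I}$ be the number of hops in $I$ with an endpoint at $z$. Taking $A=\sum_{e\ni z}B_e$ gives
\[
\E\,Y_{z,I}(Y_{z,I}-1)\le|I|^2\av{A^2}\le|I|^2\Delta\sum_{e\ni z}\av{m_e^2}.
\]
The sum of $Y_{z,I}(Y_{z,I}-1)$ over $z$ and over the $m$ intervals is at least $D_m$. This proves (iii).
\end{proof}

The next lemma converts numbers of hops into numbers of particles.

\begin{lemma}\label{lem:convert}
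The particles that make more than $2m$ hops make at most $2D_m$ hops in total. Moreover, for each $\delta>0$ there is $c_\delta>0$ with the following property. For any $\ell>0$, if the expected number of hops in cycles having more than $\ell$ hops is at least $\delta n$, then $\nu(c_\delta\ell)\ge c_\delta$.
\end{lemma}

\begin{proof}
Consecutive hops of one particle share a vertex. So if a particle hops at least twice in one interval, all these hops are crowded. Each particle therefore makes at most $m$ uncrowded hops, which proves the first claim.

In a cycle with more than $\ell$ hops and fewer than $\ell/(2m)$ particles, at least half of the hops are crowded. Consequently the number of hops in cycles having more than $\ell$ hops is at most
\[
m\,\#\{i:L_i\ge\ell/(2m)\}+2D_m .
\]
Take expectations and choose $m$ so that $2\E D_m\le\delta n/2$.
\end{proof}

Our surgeries take place in a short time window. For $S\subseteq V$ and $0<\tau\le\beta/2$, let $Q(S,\tau)$ be the event that no hop in $(0,\tau]$ has an endpoint in $S$ and that
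\[
\int_0^\tau\sum_{z\in S}\sum_{y}|v_{zy}|\,\eta_y(t)\,dt\le1 .
\]
By Markov's inequality and Lemma~\ref{lem:hops}(i),
\begin{equation}\label{eq:quiet}
\P(Q(S,\tau)^c)\le\tau\sum_{z\in S}\sigma(z),\qquad \sigma(z):=\sum_{e\ni z}\av{B_e}+\sum_y|v_{zy}|\av{\eta_y}.
\end{equation}
By \eqref{eq:u} and \eqref{eq:B}, $\sum_z\sigma(z)\le Cn$.

Suppose that a history in $Q(S,\tau)$ is changed during $[0,\tau]$ by adding vectors $\xi(t)$ supported in $S$ with entries in $\{-1,0,1\}$. Expanding $U$ and using \eqref{eq:u},
\begin{equation}\label{eq:cost}
\int_0^\tau\big|U(\eta(t)+\xi(t))-U(\eta(t))\big|\,dt\le2u|S|\tau+2 .
\end{equation}

\section{Graphs with many handles}

In this section we prove Theorem~\ref{thm:main}. The strategy is as follows. Condensation gives $\mu_{x,y}$ a mass of order one when $x$ and $y$ are the ends of a random walk $p$. Under $\mu_{x,y}$, the flux tested against $\theta=\Pi[p]$ is at most of order $\|\theta\|$. Closing the history along $p$ adds $\|\theta\|^2$ to this quantity, which is much larger if the walk has met many handles. The resulting closed history therefore carries a flux that short cycles cannot produce.

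Let $(X_i)$ be the walk that starts at a uniform vertex, crosses each incident edge with probability $1/(2\Delta)$ and otherwise stays put. It is independent of the gas, and we write $\bP,\bE$ for its law and expectation. Each $X_i$ is uniform. Set
\[
p_r:=(X_0,\dots,X_r),\qquad\theta_r:=\Pi[p_r].
\]
For $\psi\in\cZ$ the process $\psi\cdot[p_r]$ is a martingale, because $\psi$ is divergence-free. Hence $(\theta_r)$ is a martingale, and
\begin{equation}\label{eq:mart}
\bE(\psi\cdot[p_r])^2=\frac{r\|\psi\|^2}{\Delta n},\qquad\psi\in\cZ .
\end{equation}
Taking $\psi=\Pi e$ gives
\begin{equation}\label{eq:mart2}
\bE\,\theta_r(e)^2\le\frac r{\Delta n},\qquad \bE\|\theta_r\|^2\le r.
\end{equation}
We write $Q(p,\tau)$ for the event $Q(S,\tau)$ with $S$ the set of vertices of a walk $p$. A pair $(T,\tau)$ is called \emph{admissible} if $T\in\mathbb N$ and $0<\tau\le\min\{\beta/2,1/(2uT)\}$.

The proof rests on two propositions.

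\begin{prop}\label{prop:open}
Under the assumptions of Theorem~\ref{thm:main} there is an admissible pair $(T,\tau)$, independent of $n$, such that for large $n$ and some $1\le r<T$,
\[
\bE\Big[\one\{\|\theta_r\|^2\ge2\}\;\mu_{X_r,X_0}\Big(Q(p_r,\tau)\cap\big\{|\theta_r\cdot J|\le\tfrac12\|\theta_r\|^2\big\}\Big)\Big]\ge\frac q4 .
\]
\end{prop}

\begin{prop}\label{prop:close}
Let $(T,\tau)$ be admissible. Let $p$ be a walk from $y$ to $x$ with fewer than $T$ steps, and let $\hat p$ be its loop erasure. For every set $\mathcal A$ of flows,
\[
\P\big(J\in\mathcal A+[\hat p]\big)\ge\frac{\tau^T}{e^3\,k\,T!}\;\mu_{x,y}\big(Q(p,\tau)\cap\{J\in\mathcal A\}\big).
\]
\end{prop}

We deduce the theorem before proving them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T,\tau,r$ from Proposition~\ref{prop:open}, and let $n$ be so large that $R\ge T$. The erased loops of $p_r$ have length less than $R$, so $\theta_r\cdot[\hat p_r]=\theta_r\cdot[p_r]=\|\theta_r\|^2$.

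Apply Proposition~\ref{prop:close} to $p_r$ with $\mathcal A=\{\psi:|\theta_r\cdot\psi|\le\frac12\|\theta_r\|^2\}$. If $\|\theta_r\|^2\ge2$, every $\psi\in\mathcal A+[\hat p_r]$ satisfies $\theta_r\cdot\psi\ge1$. Averaging over the walk gives $\bE\,\P(\theta_r\cdot J\ge1)\ge c$. Since $\theta_r\cdot J=\Pi J\cdot[p_r]$, equation \eqref{eq:mart} yields
\[
c\le\bE\,\E(\theta_r\cdot J)^2=\frac r{\Delta n}\,\E\|\Pi J\|^2 .
\]
As $r<T$, this proves (i).

A cycle with at most $R$ hops has $\Pi J_{\mathcal C}=0$. Let $N_e^*$ be the number of hops across $e$ in cycles having more than $R$ hops. Then $\|\Pi J\|^2\le\sum_e(N_e^*)^2$, and by the Cauchy--Schwarz inequality
\[
cn\le\E\sum_e(N_e^*)^2\le\Big(\E\sum_eN_e^*\Big)^{1/2}\Big(\E\sum_eN_e^3\Big)^{1/2}.
\]
Lemma~\ref{lem:hops}(i) now gives $\E\sum_eN_e^*\ge cn$, and Lemma~\ref{lem:convert} gives (ii).
\end{proof}

\subsection{The flux of an open history}
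We prove Proposition~\ref{prop:open}. The assumption on the graphs enters through the following lemma.

\begin{lemma}\label{lem:escape}
For each $T\ge1$, as $n\to\infty$,
\[
\frac1T\sum_{r=0}^{T-1}\bP\big(\|\theta_r\|\le T^{1/3}\big)\le CT^{-1/6}+o(1).
\]
\end{lemma}

\begin{proof}
Let $A:=T^{1/3}+s+1$ and $f(\theta):=(A^2+\|\theta\|^2)^{1/2}$. This function is convex. On the ball of radius $A$ its Hessian is at least $A^2/f^3\ge1/(3A)$ times the identity.

Let $F_i$ be the event that $\|\theta_i\|\le A-1$ and $X_i$ is an endpoint of an $(R,b)$-handle. The increments of $(\theta_i)$ have norm at most $1$ and conditional mean zero. On $F_i$, the next increment has squared norm at least $b$ with conditional probability at least $1/(2\Delta)$. Taylor's formula thus gives
\[
\bE f(\theta_{i+1})-\bE f(\theta_i)\ge\frac b{12\Delta A}\,\bP(F_i).
\]
By \eqref{eq:mart2}, $\bE f(\theta_{T+s})\le A+\sqrt{T+s}$. Summing over $i$,
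\[
\sum_{i<T+s}\bP(F_i)\le CA\big(A+\sqrt{T+s}\big)\le CT^{5/6}.
\]
Suppose that $\|\theta_r\|\le T^{1/3}$ and that $X_r$ is within distance $s$ of an endpoint of a handle. Then $F_{r+s}$ has conditional probability at least $(2\Delta)^{-s}$. The condition on $X_r$ fails with probability $o(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
The transition matrix $P$ of the walk is symmetric with eigenvalues in $[0,1]$. So $P^r$ dominates the projection onto constants. Since $g$ is positive semidefinite, Lemma~\ref{lem:trunc} gives, for every $r$,
\[
\bE\,g(X_r,X_0)=\frac1n\Tr(gP^r)\ge\frac1{n^2}\sum_{x,y}g(x,y)\ge q .
\]
This is the average total mass of $\mu_{X_r,X_0}$. We remove three parts from it, each of average mass at most $q/4$.

First, by Lemma~\ref{lem:escape} there is $r<T$ with
\[
\bE\big[g(X_r,X_0)\one\{\|\theta_r\|\le T^{1/3}\}\big]\le k\big(CT^{-1/6}+o(1)\big).
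\]

Second, fix a walk with $\|\theta_r\|>T^{1/3}$. If $|\theta_r\cdot J|>\frac12\|\theta_r\|^2$, then $|\theta_r\cdot J(I)|>\frac14T^{2/3}$ for one of the two halves $I$ of $[0,\beta]$. By Lemma~\ref{lem:half}, Chebyshev's inequality and Lemma~\ref{lem:hops}(ii),
\[
\mu_{X_r,X_0}\big(|\theta_r\cdot J|>\tfrac12\|\theta_r\|^2\big)\le\frac{8k}{T^{2/3}}\Big(\frac\beta2\sum_e\theta_r(e)^2\av{B_e}\Big)^{1/2}.
\]
By \eqref{eq:mart2} and \eqref{eq:B}, the sum over $e$ has $\bE$-expectation at most $T\rho$. The average mass of this part is therefore at most $CT^{-1/6}$. Fix $T\ge3$ so large that the first two parts are each at most $q/4$ for large $n$. Then $r\ge1$, because $\theta_0=0$.

Third, by Lemma~\ref{lem:half}, Jensen's inequality and \eqref{eq:quiet},
\[
\bE\,\mu_{X_r,X_0}\big(Q(p_r,\tau)^c\big)\le k\Big(\tau\sum_{i=0}^r\bE\,\sigma(X_i)\Big)^{1/2}\le C(\tau T)^{1/2}.
\]
Choose $\tau$ so that $(T,\tau)$ is admissible and this bound is at most $q/4$. As $T^{2/3}\ge2$, the proposition follows.
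\end{proof}

\subsection{Closing the history}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
If $x=y$ then $\mu_{x,x}\le k\,\P$ and $[\hat p]=0$, so there is nothing to prove. Otherwise write $\hat p=(z_0,\dots,z_l)$ with $z_0=y$, $z_l=x$ and $l<T$. Consider a history in the support of $\mu_{x,y}$ that belongs to $Q(p,\tau)$. Its final configuration $\eta(\beta)$ has a particle at $y$ and a free place at $x$.

We claim that the hops $z_{i-1}\to z_i$, $1\le i\le l$, can be ordered so that they lead from $\eta(\beta)$ to $\eta(0)$ without exceeding the capacity. Let $j\ge1$ be the least index such that $z_j$ is not full. Perform the hops
\[
z_{j-1}\to z_j,\quad z_{j-2}\to z_{j-1},\quad\dots,\quad z_0\to z_1
\]
in this order. Each is legal, and their net effect is to move one particle from $z_0$ to $z_j$. If $j<l$, repeat the procedure from $z_j$. This proves the claim.

Given $0<t_1<\dots<t_l<\tau$, define a new history that starts from $\eta(\beta)$, performs these $l$ hops at the times $t_i$, and keeps all the original hops. No original hop in $(0,\tau]$ touches $p$. Hence the new history is legal and the original amplitudes are unchanged. The new history is closed and has flux $J+[\hat p]$.

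The inserted amplitudes are at least $1$. The two histories differ only on $[0,\tau]$, by vectors as in \eqref{eq:cost} with $|S|\le T$. The $\mathsf w$-density of the new history is thus at least $e^{-3}$ times that of the old one.

The inserted hops are exactly the hops in $(0,\tau]$ that touch $p$. So the new history determines both the old one and $(t_1,\dots,t_l)$. Integrating over these times contributes $\tau^l/l!\ge\tau^T/T!$. Since $d\mu_{x,y}\le kZ^{-1}d\mathsf w$, the proposition follows.
\end{proof}

\section{Sparse regular graphs}\label{sec:macro}

In this section we prove Theorem~\ref{thm:macro}. We show that individual cycles branch at a positive density of places, and that on a sparse graph only macroscopic cycles can do so.

The \emph{trace} of a cycle $\mathcal C$ is the subgraph formed by the edges that it crosses. Its \emph{core} $F_{\mathcal C}$ is the largest subgraph of the trace with minimal degree at least two, and may be empty. For a subgraph $F$, we write $|F|$ for its number of vertices. Note that $|F_{\mathcal C}|$ is at most the number of hops in $\mathcal C$.

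Given $r$, call $x$ \emph{regular} if the ball $B(x,r)$ induces a tree. A regular vertex $x\in F$ is a \emph{branch point} of $F$ if $F$ has at least three vertices at distance exactly $r$ from $x$. Distances are always measured in $G$.

\begin{prop}\label{prop:branch}
Under the assumptions of Theorem~\ref{thm:macro} there are $r$ and $c_1>0$ such that, for large $n$, the expected number of pairs $(x,\mathcal C)$ with $x$ a branch point of $F_{\mathcal C}$ is at least $c_1n$.
\end{prop}

\begin{lemma}\label{lem:sparse}
For every $r$ and $\delta>0$ there is $\epsilon>0$ such that, for large $n$, any subgraph $F$ with minimal degree at least two and $|F|\le\epsilon n$ has at most $\delta|F|$ branch points.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
By Lemma~\ref{lem:hops}(i) and \eqref{eq:B}, $\E\sum_{\mathcal C}|F_{\mathcal C}|\le\beta\Delta\rho n$. Apply Lemma~\ref{lem:sparse} with $\delta=c_1/(2\beta\Delta\rho)$. The cycles with $|F_{\mathcal C}|\le\epsilon n$ then account for at most $c_1n/2$ of the pairs in Proposition~\ref{prop:branch}, in expectation.

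Each remaining cycle has more than $\epsilon n$ hops, and has at least as many hops as branch points. So the expected number of hops in cycles having more than $\epsilon n$ hops is at least $c_1n/2$. Now apply Lemma~\ref{lem:convert} with $\ell=\epsilon n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $X$ be a maximal set of branch points of $F$ at mutual distances greater than $2r$. There are at most $d^{2r+1}|X|$ branch points in total.

For each $x\in X$, add to $F$ the geodesics from $x$ to three vertices of $F$ at distance $r$. The resulting graph $F'$ has minimal degree at least two, and $|F'|\le(3r+1)|F|$. The three geodesics form a tree with three leaves at distance $r$, so $F'$ has a vertex of degree at least three in each of the disjoint balls $B(x,r)$. Hence $F'$ has at least $|F'|+|X|/2$ edges.

For any $\delta'>0$ and small enough $\epsilon$, sparsity gives $|X|\le2\delta'(3r+1)|F|$. Choose $\delta'$ small in terms of $\delta$ and $r$.
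\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
Let $W:=\bigcup_{\mathcal C}F_{\mathcal C}$. We first find branch points of $W$, and then merge cycles.

The support of the divergence-free flow $J_{\mathcal C}$ has minimal degree at least two, so it lies in $F_{\mathcal C}$. Therefore $W$ contains $\supp J$. By Proposition~\ref{prop:examples}(i), Theorem~\ref{thm:main}(i) and H\"older's inequality,
\[
cn\le\E\|J\|^2\le\big(\E\,\#\supp J\big)^{1/3}\Big(\E\sum_eN_e^3\Big)^{2/3}.
\]
Thus $\E|W|\ge4c_0n$ for some $c_0>0$.

Let $F$ have minimal degree at least two and let $x\in F$ be regular. From any vertex of $F$ in $B(x,r)$ one can walk within $F$, away from $x$, until distance $r$ is reached. From $x$ itself this can be done in two directions. So $F$ has at least two vertices at distance $r$ from $x$. If it has exactly two, then it has at most $2r+1$ vertices in $B(x,r)$.

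Take $r$ even, and consider the regular vertices of $W$ that are not branch points of $W$. By the previous paragraph, each vertex of $G$ is within distance $r/2$ of at most $2r+1$ of them. Their balls of radius $r/2$ have at least $2^{r/2}$ vertices, so their number is at most $(2r+1)2^{-r/2}n$. Fix $r$ so that this is at most $c_0n$. For large $n$, the expected number of branch points of $W$ is then at least $2c_0n$.

Let $S_x:=B(x,r+2m)$. Call $x$ \emph{calm} if $Q(S_x,\tau)$ holds and every particle that visits $B(x,r)$ makes at most $2m$ hops. By Lemma~\ref{lem:convert}, Lemma~\ref{lem:hops}(iii) and \eqref{eq:quiet}, the expected number of vertices that are not calm is at most
\[
C_rn/m+C_{r,m}\tau n .
\]
Choose $m$ large and then $\tau$ small, so that this is at most $c_0n$ and $2u|S_x|\tau\le1$ for all $x$.

Let $\mathcal B_x$ be the event that $x$ is a branch point of some $F_{\mathcal C}$. Let $\mathcal D_x$ be the event that $x$ is a calm branch point of $W$ and $\mathcal B_x$ fails. We have shown that
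\[
\sum_x\big(\P(\mathcal B_x)+\P(\mathcal D_x)\big)\ge c_0n.
\]
It remains to prove that $\P(\mathcal B_x)\ge c\,\P(\mathcal D_x)$.

On $\mathcal D_x$, choose $\mathcal C$ with $x\in F_{\mathcal C}$. This core has exactly two vertices at distance $r$ from $x$. A third vertex $x'$ at that distance lies in the core of another cycle $\mathcal C'$. Choose a particle $i$ of $\mathcal C$ that visits $x$ and a particle $j$ of $\mathcal C'$ that visits $x'$. Since $x$ is calm, both start in $S_x$ and neither moves during $[0,\tau]$. Choose a walk $p$ in $S_x$ from $\omega_i(0)$ to $\omega_j(0)$ of length $l$, with $1\le l\le2(r+2m)+2$. All these choices are made by a fixed measurable rule.

Given $2l$ ordered times in $(0,\tau)$, modify the labelled paths as follows. At the first $l$ times particle $i$ walks along $p$. At the last $l$ times particle $j$ walks backwards along $p$. After time $\tau$, each of the two follows the old path of the other, and $\pi$ is replaced by $\pi\circ(i\,j)$. This is allowed because $K=\infty$.

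The modification merges $\mathcal C$ and $\mathcal C'$ and keeps all their hops. The core of the merged cycle contains $F_{\mathcal C}\cup F_{\mathcal C'}$, so the new configuration lies in $\mathcal B_x$. The occupations change only during $[0,\tau]$, by differences $\delta_z-\delta_{z'}$ with $z,z'\in S_x$. By \eqref{eq:cost}, the density \eqref{eq:FK} is multiplied by at least $e^{-3}$.

The inserted hops are the only hops in $(0,\tau]$ that touch $S_x$, and they identify $i$, $j$ and the $2l$ times. For fixed $p$ the modification is therefore injective, and
\[
\P(\mathcal B_x)\ge e^{-3}\frac{\tau^{2l}}{(2l)!}\,\P(\mathcal D_x,\ \text{the chosen walk is }p).
\]
There are at most $C_{r,m}$ possible walks $p$. Summing over them completes the proof.
\end{proof}

\section{Verification of the hypotheses}

In this section we prove \eqref{eq:occ} for the Bose--Hubbard gas, Proposition~\ref{prop:examples} and Corollary~\ref{cor:rrg}. The first two proofs are independent of the rest of the paper.

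\subsection{The occupation bound}

\begin{lemma}\label{lem:BH}
The Bose--Hubbard gas satisfies \eqref{eq:occ}, with $\kappa$ and $M$ depending only on $\Delta,\beta,u$.
\end{lemma}

\begin{proof}
We use the energy-entropy inequality \cite{FV77}, in the form
\begin{equation}\label{eq:EEB}
\beta\av{A^*[H,A]}\ge\av{A^*A}-\av{AA^*}.
\end{equation}
It follows from $p\log(p/p')\ge p-p'$, applied to pairs of Gibbs weights in an eigenbasis of $H$.

Take $A=a_xe^{\kappa\eta_x/2}$ with $\kappa\le1$. Then $AA^*=(\eta_x+1)e^{\kappa(\eta_x+1)}$. Removing a particle from $x$ lowers $U$ by at least $(2\eta_x-1)/u-u$, so
\[
A^*[U,A]\le-\big((2\eta_x-1)/u-u\big)\eta_xe^{\kappa\eta_x}.
\]

Only edges $e=xz$ contribute to the kinetic part of the commutator. The matrix $A^*[B_e,A]$ connects $(\eta_x,\eta_z)=(i,j)$ with $(i+1,j-1)$, and its two entries between these states are
\[
\sqrt{j(i+1)}\,e^{\kappa(i+1/2)}\big(i-(i+1)e^{\kappa/2}\big)\qquad\text{and}\qquad\sqrt{j(i+1)}\,e^{\kappa i}\,i\,\big(e^{\kappa/2}-1\big).
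\]
Both are at most a numerical constant times $\sqrt{j(i+1)}(1+\kappa i)e^{\kappa i}$ in absolute value. Bounding the matrix by its row and column sums gives, with a numerical constant $C_0$,
\[
|\av{A^*[B_e,A]}|\le\av{\varphi(\eta_x)+\varphi(\eta_z)},\qquad\varphi(i):=C_0(i+1)(1+\kappa i)e^{\kappa i}.
\]

Choose $\kappa$ with $2\Delta C_0\kappa\le1/u$ and sum \eqref{eq:EEB} over $x$. This gives
\[
\sum_x\Big\langle\Big(\frac\beta u\eta_x^2-C_1(\eta_x+1)\Big)e^{\kappa\eta_x}\Big\rangle\le0,
\]
where $C_1$ depends only on $\Delta,\beta,u$. The function in brackets is at least $e^{\kappa\eta_x}-M$ for a suitable $M$.
\end{proof}

\subsection{Handles}
We use two classical facts about the effective resistance $\mathcal R(e)$ between the endpoints of an edge \cite[Chapters 2 and 4]{LP16}. The projection of $e$ onto $\cZ$ has squared norm $1-\mathcal R(e)$, and $\sum_e\mathcal R(e)=n-1$. If $e$ lies on no cycle of length at most $R$, then $e\perp\cZ_R$, and so
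\begin{equation}\label{eq:res}
\|\Pi_Re\|^2=1-\mathcal R(e).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) Choose $R\to\infty$ so slowly that the $R$-neighbourhood of all but $o(n)$ edges is a tree. For such an edge, consider the function equal to $\pm(d-1)^{-j}$ at depth $j<R$ on the two sides of the edge, and to zero elsewhere. It changes by $2$ across the edge and has Dirichlet energy $2d+o(1)$. Hence $\mathcal R(e)\ge2/d-o(1)$.

The average of $\mathcal R(e)$ over all edges is less than $2/d\le2/3$. So all but $o(n)$ edges have $\mathcal R(e)\le3/4$, and by \eqref{eq:res} all but $o(n)$ edges are $(R,1/4)$-handles.

(ii), (iii) By vertex-transitivity, $\sum_{e\ni x}\|\Pi_Re\|^2=2\Tr\Pi_R/n$ for every $x$. It therefore suffices to show that $\dim(\cZ/\cZ_R)\ge cn$ for some $R\to\infty$.

In (ii), take $R$ smaller than the length of the shortest non-contractible cycle. Then $\cZ/\cZ_R$ surjects onto the first homology of the surface. By Euler's formula this has dimension $2+nd(\frac12-\frac1d-\frac1f)$.

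In (iii), choose $R\to\infty$ so slowly that closed walks of length at most $R$ lift to closed walks in $\Gamma$. Then $\cZ/\cZ_R$ surjects onto $H_1(\Gamma_j;\R)$. L\"uck's approximation theorem \cite{L94} states that $\dim H_1(\Gamma_j;\R)/[\Gamma:\Gamma_j]$ converges to the first $L^2$-Betti number of $\Gamma$, which is positive.

(iv) In dimension at least three, the effective resistance between any two vertices of the torus is bounded by a constant $C$ \cite[Section 10.4]{LPW17}. An extra edge is in parallel with the torus, so $\mathcal R(e)\le C/(C+1)$. Now use \eqref{eq:res}.
\end{proof}

\subsection{Condensation on random regular graphs}\label{sec:condensation}

\begin{proof}[Proof of Corollary~\ref{cor:rrg}]
With probability tending to one, a random $d$-regular graph is locally tree-like and sparse, and the spectral gap of its Laplacian $\mathcal L$ is at least some $\lambda=\lambda(d)>0$ \cite[Sections 4.6 and 7]{HLW06}. It remains to check \eqref{eq:BEC}.

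Let $n_0:=n^{-1}\sum_{x,y}\gamma(x,y)\le\lambda_{\max}(\gamma)$ and $H_0:=\sum_{xy\in E}(a_x-a_y)^*(a_x-a_y)$. Then
\[
\av{H_0}=\Tr(\mathcal L\gamma)\ge\lambda(\av N-n_0).
\]
By the Gibbs variational principle, $\av H$ is at most the energy of any pure state plus $\beta^{-1}$ times the entropy of the Gibbs state.

In (i), $H=H_0-dN$. The uniform superposition of all configurations has $H_0$-energy at most $d\varrho^2n$, and the entropy is at most $n\log2$. Hence
\[
\lambda(N-n_0)\le n\big(d\varrho^2+\beta^{-1}\log2\big).
\]
This gives $n_0\ge N/2$ for small $\varrho$, then large $\beta$ and large $n$. Theorem~\ref{thm:main} applies.

In (ii), $H=H_0+v\sum_x\eta_x^2-N$. The constant coherent state of density $1/(2v)$ has energy $n(\frac12-\frac1{4v})$. With $\varrho:=\av N/n$, the entropy is at most $n(1+\log(1+\varrho))$. Therefore
\[
\lambda\Big(\varrho-\frac{n_0}n\Big)+v\Big(\varrho-\frac1{2v}\Big)^2\le\frac12+\frac{1+\log(1+\varrho)}\beta .
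\]
For small $v$ this forces $\frac1{4v}\le\varrho\le\frac1v$, and then $n_0\ge\varrho n/2$. Lemma~\ref{lem:BH} and Theorem~\ref{thm:macro} complete the proof.
\end{proof}

\end{document}
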